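\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\bu}{\mathcal B_1}
\newcommand{\wot}{\ensuremath{\mathtt{WOT}}}
\newcommand{\sot}{\ensuremath{\mathtt{SOT}}}
\newcommand{\sote}{\ensuremath{\mathtt{SOT}^{*}}}
\newcommand{\sotb}{\ensuremath{\mathtt{SOT}_{*}}}

\title[Similar topologies on $\ell_p$-contractions]
{A short proof of the similarity of operator topologies on $\ell_p$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
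Grivaux, Matheron and Menet proved that on the set of contractions of the real
space $\ell_3$ or $\ell_{3/2}$, all topologies between the Weak Operator
Topology and the Strong$^*$ Operator Topology have the same dense sets, and
hence the same comeager sets. We give a short, self-contained proof of this
theorem. The proof works for every $1<p\neq 2<\infty$ and for both real and
complex scalars, which answers a question of these authors. Their study of
norming vectors is replaced by an inequality for one $2\times2$ matrix and an
application of the Hahn--Banach theorem.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Operator topologies and typical properties}
Let $1<p<\infty$, and let $\bu(\ell_p)$ be the set of operators of norm at most
$1$ on the real or complex space $\ell_p$. We consider four Polish topologies on
this set. A net $(T_i)$ tends to $T$ for \wot\ if $T_ix\to Tx$ weakly for each
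$x$, and for \sot\ if $T_ix\to Tx$ in norm for each $x$. It tends to $T$ for
\sotb\ if $T_i^*\to T^*$ for \sot, and for \sote\ if it does so for both \sot\
and \sotb. A property of contractions is \emph{typical} for one of these
topologies if it holds on a comeager set.

On the complex space $\ell_2$, the choice of the topology matters. Eisner
\cite{E} showed that a \wot-typical contraction is unitary, while Eisner and
M\'atrai \cite{EM} showed that an \sot-typical contraction is a backward shift
of infinite multiplicity. For other exponents, typical properties were studied
in \cite{GMM1} and \cite{GM} in connection with invariant subspaces. It was
found in \cite{GMM1} that for $p>2$, every \sote-typical property is also
\sot-typical. This led Grivaux, Matheron and Menet to ask whether the four
topologies have the same comeager sets whenever $p\ne2$
\cite[Question 1.1]{GMM2}.

\subsection{Main result}
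Two topologies on a set are called \emph{similar} when their dense sets
coincide. Their comeager sets then coincide too; see \cite{BFKT}. The main
theorem of \cite{GMM2} (Theorem 1.3 there) is the case of real scalars and
$p\in\{3,3/2\}$ in the following statement.

\begin{theorem}\label{main}
Let $1<p\neq2<\infty$, the scalars being real or complex. Every non-empty
\sote-open subset of $\bu(\ell_p)$ contains a non-empty \wot-open subset of
$\bu(\ell_p)$. Consequently, any two topologies on $\bu(\ell_p)$ which are finer
than \wot\ and coarser than \sote\ are similar.
\end{theorem}

So the above question has a positive answer. For general $p$, it was known that
\wot\ is similar to \sotb\ and \sot\ to \sote\ when $p>2$, together with the
dual statements when $p<2$ \cite[Theorem 1.2]{GMM2}. We know of no earlier proof
of Theorem \ref{main} for $p\in\{3,3/2\}$ other than that of \cite{GMM2}, and of
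none for other exponents or for complex scalars. Our proof does not rely on any
result from the papers just quoted.

\subsection{About the proof}
From \cite[Sections 2 and 3]{GMM2} we borrow the general strategy, which is to
find many contractions $B$ at which the maps $T\mapsto Te_n$ have small
oscillation with respect to \wot. For $p<2$, one suitable norming vector is
enough. Our argument in this case is a shortened, dual form of
\cite[Propositions 5.15 and 5.16]{GMM1} and \cite[Lemma 3.3]{GMM2}. Like these,
it rests on a comparison of $t^2$ with $t^p$ for small $t$, an idea which
appears in the work of Kan \cite{Kan}.

The difficulty lies in the case $p>2$. In \cite[Section 4]{GMM2}, a finite
matrix is enlarged repeatedly until its norming vectors span its domain. Each
step adds one column and several pairs of rows of the form $(\delta f,\eta)$,
$(\delta f,-\eta)$, where the functionals $f$ vanish on the norming vectors
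already obtained. One has to prove that there are only finitely many normalised
norming vectors at each stage, and that the next step can be made without
increasing the norm. Both points are delicate, and both use that $|t|^3$ is a
piecewise polynomial function of a real variable.

We keep these pairs of rows and their sign symmetry, and make two changes.
First, each pair receives its own new column. The norm estimate then splits into
copies of one inequality in two scalar variables, which lets two rows that are
tiny on the original coordinates play the part of any given row. Second, we do
not look for norming vectors of the enlarged matrix. We choose at the outset an
almost maximal family of rows that can be appended to the original matrix while
keeping it contractive. The oscillation is a seminorm, so if it were large, the
Hahn--Banach theorem would supply one more large row. No induction is needed.

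\subsection{Organization of the paper}
In Section \ref{osc} we reduce Theorem \ref{main} to a statement about finite
matrices, Proposition \ref{key}. This is proved in Section \ref{small} for $p<2$
and in Section \ref{large} for $p>2$. Section \ref{more}, which is not needed
for the proof, contains some consequences.

\subsection{Notation}
The scalar field is $\K$, and $q$ is the exponent conjugate to $p$. We write
$(e_n)_{n\ge0}$ and $(e_n^*)_{n\geq 0}$ for the unit vector bases of $\ell_p$
and of $\ell_p^*=\ell_q$, and $x_n$ for the coordinates of $x\in\ell_p$. The
coordinate projection onto $E_N:=\operatorname{span}(e_0,\dots,e_N)$ is $P_N$,
and $\ell_p^L$ is $\K^L$ with the $\ell_p$-norm. All direct sums are
$\ell_p$-sums, so that $E_{N+L}=E_N\oplus\ell_p^L$. An operator from $E_N$ to
$E_M$ is also regarded as an operator on $\ell_p$ vanishing on $\ker P_N$. A
\emph{norming vector} for $B$ is a vector $z\ne0$ with $\|Bz\|=\|B\|\,\|z\|$.

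\section{Similarity and oscillation}\label{osc}

\subsection{The oscillation seminorm}
In this subsection, $1<p<\infty$ is arbitrary.

\begin{definition}
For $B\in\bu(\ell_p)$ and $x\in\ell_p$, let
\[
\omega_B(x):=\frac12\,\inf_{\mathcal W}\ \sup_{S,T\in\mathcal W}\|Sx-Tx\|,
\]
where $\mathcal W$ runs over the \wot-open neighbourhoods of $B$ in
$\bu(\ell_p)$.
\end{definition}

Part (c) of the next lemma is a form of the classical splitting of the
$\ell_p$-norm along weakly convergent sequences (compare \cite{BL}).

\begin{lemma}\label{omega}
The following hold.
\begin{enumerate}
\item[(a)] For each $B\in\bu(\ell_p)$, the function $\omega_B$ is a seminorm on
$\ell_p$.
\item[(b)] For $x\in\ell_p$ and $\varepsilon>0$, the set
$\{B\in\bu(\ell_p);\ \omega_B(x)<\varepsilon\}$ is \wot-open.
\item[(c)] For $B\in\bu(\ell_p)$ and $x\in\ell_p$, we have
\begin{equation}\label{defect}
\|Bx\|^p+\omega_B(x)^p\le\|x\|^p.
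\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For fixed $\mathcal W$, the supremum is a seminorm in $x$, and it decreases
when $\mathcal W$ shrinks. So $\omega_B$ is the pointwise limit of a net of
seminorms.

(b) An open set $\mathcal W$ witnessing that $\omega_B(x)<\varepsilon$ also
witnesses that $\omega_{B'}(x)<\varepsilon$ for every $B'\in\mathcal W$.

(c) Fix $N$. For every $T\in\bu(\ell_p)$,
\begin{align*}
\|Tx-P_NBx\|^p&=\|P_N(T-B)x\|^p+\|(I-P_N)Tx\|^p\\
&\le\|P_N(T-B)x\|^p+\|x\|^p-\|P_NTx\|^p.
\end{align*}
Since $P_N$ has finite rank, the last expression is a \wot-continuous function
of $T$. Its value at $B$ is $r^p$, where $r:=(\|x\|^p-\|P_NBx\|^p)^{1/p}$. Given
$r'>r$, the vector $Tx$ therefore stays in the ball of centre $P_NBx$ and radius
$r'$ for all $T$ in some \wot-neighbourhood of $B$. Hence $\omega_B(x)\le r$,
and we let $N\to\infty$.
\end{proof}

\subsection{Reduction to finite matrices}
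Here is the statement to be proved in the next two sections.

\begin{proposition}\label{key}
Let $1<p\ne2<\infty$. Let $A:E_N\to E_N$ be an operator with $\|A\|<1$, let
$0\le n\le N$, and let $\varepsilon>0$. There exists $B\in\bu(\ell_p)$ such that
\[
P_NB=A,\qquad\|BP_N-A\|<\varepsilon\qquad\text{and}\qquad
\omega_B(e_n)<\varepsilon.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
For $n\ge0$ and $\varepsilon>0$, put
\[
\mathcal O_{n,\varepsilon}:=\{B\in\bu(\ell_p);\ \omega_B(e_n)<\varepsilon\},
\qquad
\mathcal O^*_{n,\varepsilon}:=\{B\in\bu(\ell_p);\
\omega_{B^*}(e_n^*)<\varepsilon\},
\]
where $\omega_{B^*}$ is computed in $\bu(\ell_q)$.

The set $\mathcal O_{n,\varepsilon}$ is \sote-open by Lemma \ref{omega}(b). To
see that it is \sote-dense, let $T\in\bu(\ell_p)$. The operators
$A_N:=(1-2^{-N})P_NTP_N$ tend to $T$ for \sote. For $N\ge n$, Proposition
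\ref{key} applied to $A_N$ and $2^{-N}\varepsilon$ gives
$B_N\in\mathcal O_{n,\varepsilon}$ such that
\[
\|(B_N-A_N)e_j\|<2^{-N}\varepsilon\quad\text{and}\quad(B_N-A_N)^*e_j^*=0
\qquad\text{for all }j\le N.
\]
As the sequence $(B_N-A_N)$ is bounded, it follows that $B_N\to T$ for \sote.
The map $T\mapsto T^*$ is a homeomorphism of $\bu(\ell_p)$ onto $\bu(\ell_q)$,
both for \wot\ and for \sote. Since $q\ne2$, the set
$\mathcal O^*_{n,\varepsilon}$ is thus \sote-open and \sote-dense as well.

Now let $\mathcal U$ be an \sote-open set and let $T_0\in\mathcal U$. There are
$m\geq 0$ and $\varepsilon>0$ such that $\mathcal U$ contains every contraction
$T$ with $d(T,T_0)<3\varepsilon$, where
\[
d(S,T):=\max_{n\le m}\,\max\bigl(\|(S-T)e_n\|,\|(S-T)^*e_n^*\|\bigr).
\]
A finite intersection of dense open sets is dense, so we can pick
$B\in\bigcap_{n\le m}(\mathcal O_{n,\varepsilon}\cap
\mathcal O^*_{n,\varepsilon})$ with $d(B,T_0)<\varepsilon$. By the definition of
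the oscillation, $B$ has a \wot-open neighbourhood $\mathcal W$ on which
$d(\,\cdot\,,B)<2\varepsilon$. Then $\mathcal W\subseteq\mathcal U$, which
proves the first assertion.

It follows that every \wot-dense set is \sote-dense. If
$\wot\subseteq\tau\subseteq\sote$, then \sote-dense sets are $\tau$-dense and
$\tau$-dense sets are \wot-dense, so the three notions of density agree.
\end{proof}

\section{Real or complex $\ell_p$ with $1<p<2$}\label{small}

In this case we add a single row and a single column to $A$.

\begin{proof}[Proof of Proposition \ref{key} for $p<2$]
Choose $0<\delta<\varepsilon$ with $\|A\|^p+\delta^p<1$. For $\eta\in[0,1]$,
consider the operator on $E_{N+1}=E_N\oplus\K$ given by
\[
B(x,y):=(Ax,\ \delta x_n+\eta y).
\]
If $\eta=0$ then $\|B\|<1$. If $\eta=1$ then $\|B\|>1$, because the last row has
norm $(\delta^q+1)^{1/q}$. We may therefore fix $\eta\in(0,1)$ such that
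$\|B\|=1$. Clearly $P_NB=A$ and $\|BP_N-A\|=\delta<\varepsilon$.

Let $z=(x,y)\in E_{N+1}$ be a norming vector for $B$. If $x_n$ were $0$, we
would have $\|Bz\|\le\max(\|A\|,\eta)\,\|z\|<\|z\|$. So we may normalise $z$ by
$x_n=1$. By \eqref{defect} we have $\omega_B(z)=0$, and hence
$\omega_B(z\pm te_n)=t\,\omega_B(e_n)$ for $0<t<1$. Moreover, by convexity,
\[
\|B(z+te_n)\|^p+\|B(z-te_n)\|^p\ge2\|Bz\|^p=2\|z\|^p.
\]
Adding the inequalities \eqref{defect} for the two vectors $z\pm te_n$, we get
\begin{align*}
2t^p\,\omega_B(e_n)^p&\le\|z+te_n\|^p+\|z-te_n\|^p-2\|z\|^p\\
&=(1+t)^p+(1-t)^p-2.
\end{align*}
The right-hand side is $O(t^2)$ as $t\to0$. Since $p<2$, this forces
$\omega_B(e_n)=0$.
\end{proof}

\section{Real or complex $\ell_p$ with $p>2$}\label{large}

\subsection{An inequality in two variables}
The hypothesis $p>2$ enters only through the following lemma. Its point is that
equality can occur with $a\ne0$, however small $\delta$ is.

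\begin{lemma}\label{two}
Let $p>2$, and let $\delta>0$ satisfy $2\delta^p<1$. There exist $\eta>0$ and
$s\in\K$ such that
\[
|\delta a+\eta b|^p+|\delta a-\eta b|^p\le|a|^p+|b|^p
\qquad\text{for all }a,b\in\K,
\]
with equality whenever $b=\pm sa$.
\end{lemma}

\begin{proof}
Define $G_\eta$ on $\ell_p^2$ by
$G_\eta(a,b):=(\delta a+\eta b,\ \delta a-\eta b)$. We have
$\|G_0\|^p=2\delta^p<1$. Let $\theta:=2^{-1/p}$. As $t\to0^+$,
\[
\|G_\theta(t,1)\|^p=(\theta+\delta t)^p+(\theta-\delta t)^p
=1+p(p-1)\theta^{p-2}\delta^2t^2+o(t^2).
\]
Since $p>2$, this exceeds $1+t^p=\|(t,1)\|^p$ for small $t>0$. So
$\|G_\theta\|>1$, and there is $\eta\in(0,\theta)$ with $\|G_\eta\|=1$. This is
the required inequality.

No vector $(0,b)$ is norming for $G_\eta$, because $2\eta^p<1$. Hence $G_\eta$
has a norming vector of the form $(1,s)$. Both sides of the inequality are
homogeneous of degree $p$ and even in $b$, so equality holds at every point
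$(a,\pm sa)$.
\end{proof}

\subsection{Proof of Proposition \ref{key} for $p>2$}
Call a linear map $R:E_N\to\ell_p^L$, where $L\ge1$ is any integer,
\emph{admissible} if
\[
\|Ax\|^p+\|Rx\|^p\le\|x\|^p\qquad\text{for all }x\in E_N.
\]
The zero map is admissible, and admissible maps are contractions. Let
$\sigma\in[0,1]$ be the supremum of $\|Re_n\|^p$ over all $L$ and all admissible
$R$. Fix an admissible $R:E_N\to\ell_p^L$ such that
\begin{equation}\label{almost}
\|Re_n\|^p>\sigma-\varepsilon^p.
\end{equation}

Choose $\delta>0$ with $2\delta^p<\min(1,\varepsilon^p)$, and let $\eta$ and $s$
be given by Lemma \ref{two}. Define
$B:E_N\oplus\ell_p^L\to E_N\oplus\ell_p^L\oplus\ell_p^L$ by
\[
B(x,y):=(Ax,\ \delta Rx+\eta y,\ \delta Rx-\eta y).
\]
Then $P_NB=A$ and $\|BP_N-A\|^p\le2\delta^p<\varepsilon^p$. Applying Lemma
\ref{two} in each of the $L$ coordinates of $Rx$ and $y$, we obtain
\begin{equation}\label{norm}
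\|B(x,y)\|^p\le\|Ax\|^p+\|Rx\|^p+\|y\|^p,
\quad\text{with equality if }y=\pm sRx.
\end{equation}
Since $R$ is admissible, $B$ is a contraction.

It remains to estimate $\omega_B(e_n)$. Let $x\in E_N$. By \eqref{defect} and
the equality case of \eqref{norm}, we have for both signs
\[
\omega_B(x,\pm sRx)^p\le\|x\|^p-\|Ax\|^p-\|Rx\|^p.
\]
The vector $x=(x,0)$ is the midpoint of the two vectors $(x,\pm sRx)$, and
$\omega_B$ is a seminorm. Therefore
\begin{equation}\label{room}
\|Ax\|^p+\|Rx\|^p+\omega_B(x)^p\le\|x\|^p\qquad\text{for all }x\in E_N.
\end{equation}
By the Hahn--Banach theorem, there is a linear functional $f$ on $E_N$ with
$|f|\le\omega_B$ and $f(e_n)=\omega_B(e_n)$. By \eqref{room}, the map
$x\mapsto(Rx,f(x))\in\ell_p^{L+1}$ is admissible. Thus
$\|Re_n\|^p+\omega_B(e_n)^p\le\sigma$, and \eqref{almost} gives
$\omega_B(e_n)<\varepsilon$. This completes the proof of Proposition \ref{key},
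and with it that of Theorem \ref{main}.\qed

\section{Additional results}\label{more}

\subsection{Points of \wot-\sot\ continuity}
The last step above also identifies the points of continuity. They are the
contractions to which no non-zero row can be appended.

\begin{proposition}
Let $1<p<\infty$ and $T\in\bu(\ell_p)$. The identity map from
$(\bu(\ell_p),\wot)$ to $(\bu(\ell_p),\sot)$ is discontinuous at $T$ if and only
if there is a non-zero linear functional $f$ such that
$\|Tx\|^p+|f(x)|^p\le\|x\|^p$ for all $x\in\ell_p$.
\end{proposition}

\begin{proof}
If the map is discontinuous at $T$, then $\omega_T\ne0$. The Hahn--Banach
theorem gives $f\ne0$ with $|f|\le\omega_T$, and we apply \eqref{defect}.
Conversely, given $f$, the operators $x\mapsto P_NTx+f(x)e_{N+1}$ are
contractions which tend to $T$ for \wot\ but not for \sot.
\end{proof}

\subsection{Some typical properties}
Theorem \ref{main} transfers known typical properties from one topology to the
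others. For \sot\ and $1<p<2$, the next corollary settles the question on
eigenvalues left open in \cite{GMM1}, and the questions on norm attainment and
surjectivity asked in \cite[Sections 6 and 7]{GMM2}.

\begin{corollary}
Let $1<p\ne2<\infty$, and give $\bu(\ell_p)$ any of the topologies \wot, \sot,
\sotb, \sote. A typical $T\in\bu(\ell_p)$ does not attain its norm. If
$\K=\mathbb C$, a typical $T$ has no eigenvalue and is not surjective.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, each of the following known facts holds for all four
topologies. An \sote-typical $T$ does not attain its norm
\cite[Corollary 6.2]{GMM2}. For an \sote-typical $T$, the operator $2T^*$ has a
dense orbit (see \cite[Section 3]{GMM2}, or \cite[Theorem 1.1]{LL} and the
remark following it), and this prevents $T$ from having an eigenvalue. An
\sot-typical $T$ does not have both closed range and finite-dimensional kernel
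\cite[Lemma 5.4]{GMM2}. Being one-to-one, a typical $T$ is therefore not
surjective.
\end{proof}

\end{document}
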